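# Phase dynamics and self-accelerating waves in reaction–diffusion systems with Lévy flights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional Kuramoto–Sivashinsky equation is proved, with an error estimate, to govern the phase of a general oscillatory reaction–diffusion system near a Benjamin–Feir threshold. For Lévy exponents in an interval $1<\gamma<\gamma_0$ and all large periods, it is shown to have traveling solutions whose amplitude and speed grow exponentially. For $\gamma\le1$ it has solutions that blow up in finite time.

## 1 Introduction

When the species of a reaction–diffusion system perform Lévy flights, the Laplacian is replaced by $-\Lambda$, where $\Lambda=(-\Delta)^{\gamma/2}$. Near a Hopf point such a system reduces formally to the fractional complex Ginzburg–Landau (FCGL) equation [1–3]
$$\partial_tA=A-(1+i\alpha)\Lambda A-(1+i\beta)|A|^2A .$$
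Near the Benjamin–Feir line $1+\alpha\beta=0$, Nec, Nepomnyashchy and Golovin [1, 2] reduced it further, again formally, to the fractional Kuramoto–Sivashinsky (FKS) equation
$$\partial_t\varphi=\Lambda\varphi-\Lambda^2\varphi+\Gamma(\varphi,\varphi),\qquad 2\Gamma(u,v)=u\Lambda v+v\Lambda u-\Lambda(uv).\tag{1}$$
From simulations and formal asymptotics they predicted that, below a threshold in $\gamma$, (1) has self-accelerating shocks with an odd profile and exponentially growing amplitude.

The rigorous results closest to this problem concern other equations. For $\gamma=2$, van Baalen [4] justified the phase reduction of the Ginzburg–Landau equation for even periodic data and $\alpha^2<1/2$. An amplitude equation has been justified for the fractional Swift–Hohenberg model [5]. The normal one-dimensional Kuramoto–Sivashinsky equation has a bounded absorbing set [6]. With fractional linear terms and a local Burgers non-linearity, solutions remain global and an attractor exists [7] (see also [8]). No rigorous result on (1) with $\gamma<2$ appears to be available.

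The present work proves the reduction to (1) for any number of species, in any dimension and without closeness to a Hopf point (theorem 1). It then constructs the predicted self-accelerating solutions for $1<\gamma<\gamma_0$ (theorem 2) and shows finite time blow-up for $\gamma\le1$ (theorem 3).

## 2 Reduction near the Benjamin–Feir threshold

Let $0<\gamma\le2$ and consider
$$\partial_t\mathbf n=-D\Lambda\mathbf n+\mathbf f(\mathbf n),\qquad x\in\mathbb R^d,\qquad D+D^T>0.\tag{2}$$
The matrix $D$ and the smooth kinetics $\mathbf f$ depend smoothly on a small parameter $\epsilon\ge0$. Let $\mathbf p(t)$ be a limit cycle of the kinetics, with time normalised so that its period does not depend on $\epsilon$. A disturbance with wave vector $k$ obeys
$$\dot{\mathbf v}=(\nabla\mathbf f(\mathbf p)-\nu D)\mathbf v,\qquad\nu=|k|^\gamma.\tag{3}$$
A Benjamin–Feir threshold is defined by three conditions.

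(i) At $\epsilon=\nu=0$ the Floquet multiplier $1$ is simple, and the others lie inside the unit circle.

(ii) At $\epsilon=0$, (3) is exponentially stable for every $\nu>0$.

(iii) The critical Floquet exponent is $\lambda=\nu\,(a\epsilon-b\nu+O(\epsilon^2+\nu^2))$, with $b>0$.

Let $\mathbf q(t)$ be the periodic adjoint solution at $\nu=0$ with $\mathbf q\cdot\mathbf p'=1$. Let $g$ be the time average of $\mathbf q\cdot D\mathbf p''$ at $\epsilon=0$. Put $\chi=\epsilon^{1/\gamma}x$ and $\tau=\epsilon^2t$, where $\chi$ ranges over $\mathbb R^d$ or a fixed torus. In the rest of this section $\Lambda$ and the Sobolev norms refer to $\chi$. Fix a solution $\varphi\in C([0,\tau_0];H^\infty)$ of
$$\partial_\tau\varphi=a\Lambda\varphi-b\Lambda^2\varphi+g\Gamma(\varphi,\varphi).\tag{4}$$

### 2.1 Approximate solution

As in the classical phase reduction [9], write
$$\mathbf n=\Phi(t,z)=\mathbf p(t+\theta)+E(t+\theta)y,\qquad z=(\theta,y),$$
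where the columns of the periodic matrix $E$ form a basis of $\mathbf q^\perp$. Then (2) becomes
$$\partial_tz=(J(t)-\epsilon\tilde D(t)\Lambda)z+G(t,z)+\epsilon H(t,z),\tag{5}$$
$$\tilde D=\Phi_z(t,0)^{-1}D\Phi_z(t,0),\qquad H=\tilde D\Lambda z-\Phi_z(t,z)^{-1}D\Lambda\big(\Phi(t,z)-\Phi(t,0)\big).$$
Here $J=0\oplus J_y$ with $J_y$ exponentially stable, and $G=O(|y||z|)$. Since $\mathbf q\cdot E'=\mathbf q\cdot\nabla\mathbf f\,E$, the $\theta$-component of $G$ is $O(|y|^2)$.

Let $e(t,\nu)$ be the quadratic Taylor polynomial in $\nu$ of the critical periodic Floquet vector of $J-\nu\tilde D$, with $e(t,0)=(1,0)$. Take
$$z_a=\epsilon\,e(t,\epsilon\Lambda)\varphi+\epsilon^3z_3 .$$
By (iii) and (4), the operator $\partial_t-J+\epsilon\tilde D\Lambda$ maps the first term to $\epsilon^3(g\Gamma(\varphi,\varphi),0)+O(\epsilon^4)$.

The non-linear terms equal $\epsilon^3h+O(\epsilon^4)$, where $h$ is periodic in $t$ at fixed $\tau$. The $\theta$-component of $h$ is
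$$-(\mathbf q'\cdot D\mathbf p')\,\varphi\Lambda\varphi-\tfrac12(\mathbf q\cdot D\mathbf p'')\,\Lambda\varphi^2 .$$
Integration by parts in $t$ shows that its average is $g\Gamma(\varphi,\varphi)$. Hence $(\partial_t-J)z_3=h-(g\Gamma(\varphi,\varphi),0)$ has a periodic solution. With this choice $z_a$ satisfies (5) up to $O(\epsilon^4)$ in every Sobolev norm, and its $y$-component is $O(\epsilon^2)$.

### 2.2 Error estimate

Fix $k>d/2+2$ and a large number $\omega$, and let $\epsilon\le1/\omega$. Constants $c,C$ do not depend on $\omega$ or $\epsilon$. For a Fourier mode $\xi$ set
$$\nu=\epsilon|\xi|^\gamma,\qquad\mu=\omega\epsilon^2+\min(\nu,\nu^2)\ge c\,\epsilon^2\omega^{1/2}(1+|\xi|^\gamma).$$

For small $\nu$ the evolution operator of $J-\nu\tilde D$ has an exponentially decaying part and a critical part. The latter is $O(e^{\lambda t})$ with $\lambda\le C\epsilon^2-b\nu^2/2$, and its $y$-component carries an extra factor $\nu$. For the remaining $\nu$ the operator is $O(e^{-c\nu t})$. This follows from (ii) on compact ranges and from $D+D^T>0$ for large $\nu$.

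After multiplication by $e^{-\omega\epsilon^2t}$, the operator is therefore bounded by $Ce^{-c\mu t}$, and its $y$-component by $C(\mu^{1/2}e^{-c\mu t}+e^{-c(1+\mu)t})$. Write $\tilde w=e^{-\omega\epsilon^2t}w$ and define, on $0\le t\le\tau_0/\epsilon^2$,
$$|||w|||=\|\tilde w\|_{L^\infty H^k}+\epsilon\omega^{1/4}\|\tilde w\|_{L^2H^{k+\gamma/2}}+\|\tilde w_y\|_{L^2H^k},$$
where $w_y$ is the $y$-component. By Young's inequality and Plancherel's theorem, solutions of $\partial_tw=(J-\epsilon\tilde D\Lambda)w+r$ satisfy
$$|||w|||\le C\|w(0)\|_{H^k}+C\epsilon^{-1}\omega^{-1/4}\|\tilde r\|_{L^2H^{k-\gamma/2}}.\tag{6}$$

Put $z=z_a+w$ with $w(0)=O(\epsilon^2)$. The initial datum and the residual contribute at most $C_0\epsilon^2$ to (6). In the ball $|||w|||\le2C_0\epsilon^2$, for $\epsilon<\epsilon_0(\omega)$,
$$\|z\|_{L^\infty H^k}+\|y\|_{L^2H^k}+\epsilon\|z\|_{L^2H^{k+\gamma/2}}\le C\epsilon .$$
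For two such functions $z_1,z_2$, the Sobolev product and composition estimates give
$$\|G(z_1)-G(z_2)\|_k\le C\sum_{i=1,2}\big(\|z_i\|_k\|y_1-y_2\|_k+\|y_i\|_k\|z_1-z_2\|_k\big),$$
$$\|H(z_1)-H(z_2)\|_{k-\gamma/2}\le C\sum_{i=1,2}\big(\|z_i\|_k\|z_1-z_2\|_{k+\gamma/2}+\|z_i\|_{k+\gamma/2}\|z_1-z_2\|_k\big).$$
So the difference of the values of $G+\epsilon H$ has weighted $L^2H^{k-\gamma/2}$ norm at most $C\epsilon|||z_1-z_2|||$. By (6) the equation for $w$ is a contraction of the ball, with constant $C\omega^{-1/4}\le1/2$. This proves the following.

**Theorem 1.** *Assume (i)–(iii), and let $\mathbf n|_{t=0}=\mathbf p(\epsilon\varphi(\chi,0))+O(\epsilon^2)$ in $H^k$. For small $\epsilon$ the solution of (2) exists on $0\le t\le\tau_0/\epsilon^2$, and there*
$$\sup_x\big|\mathbf n(x,t)-\mathbf p\big(t+\epsilon\varphi(\epsilon^{1/\gamma}x,\epsilon^2t)\big)\big|\le C\epsilon^2 .$$

If $a>0$ and $g\ne0$, a rescaling turns (4) into (1).

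### 2.3 Ginzburg–Landau equation and two species systems

For the FCGL equation with fixed $\beta$ and $1+\alpha\beta=-\epsilon$, the cycle is $p=e^{-i\beta t}$. The Floquet exponents solve
$$\lambda^2+2\lambda(1+\nu)+\nu\big((1+\alpha^2)\nu-2\epsilon\big)=0,$$
and $\mathbf q\cdot v=\mathrm{Re}(v/p)-\beta^{-1}\mathrm{Im}(v/p)$. So (i)–(iii) hold for every $\beta\neq0$, with
$$a=1,\qquad b=\tfrac12(1+\beta^{-2}),\qquad g=-(1+\beta^2).$$
Written for $-\beta\varphi$, (4) is exactly the phase equation of [1].

The conditions also hold for two species, $D=\mathrm{diag}(d_1,d_2)$, near a non-degenerate supercritical Hopf point with $\alpha<0$ and $1+\alpha\beta=0$. Let $\rho$ be the amplitude of the cycle and $\omega_0$ the Hopf frequency. In rotating normal form coordinates, the Floquet matrix of (3) is smooth in the parameters and equals
$$\rho^2B-\nu\bar D+O\big((\rho+\nu)(\rho^2+\nu)\big).$$
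Up to positive factors, $B$ and $\bar D$ are the kinetic and diffusion matrices of the linearised FCGL equation. There are three ranges of $\nu$.

- For $\nu=O(\rho^2)$, division by $\rho^2$ gives a smooth perturbation of the FCGL case. The coefficient $\alpha=(d_2-d_1)(\nabla\mathbf f)_{11}/((d_1+d_2)\omega_0)$ has non-zero derivative in $d_2$. The implicit function theorem gives a threshold $d_2(\rho)$, and (iii) holds with $d_2=d_2(\rho)\pm\epsilon$.
- For $\rho^2\ll\nu\ll1$, stability follows from that of $-\bar D$.
- For larger $\nu$, the matrix $\nabla\mathbf f-\nu D$ at the Hopf point has negative trace and determinant $\omega_0^2-\alpha\omega_0(d_1+d_2)\nu+d_1d_2\nu^2>0$.

## 3 Traveling waves

From now on $d=1$. A solution of (1) with period $\ell$ is written as $\kappa^{-1}\varphi(2\pi x/\ell,t)$, where $\kappa=(2\pi/\ell)^\gamma$. The new $2\pi$-periodic function obeys
$$\partial_t\varphi=M\varphi+\Gamma(\varphi,\varphi),\qquad M=\kappa\Lambda-\kappa^2\Lambda^2.\tag{7}$$
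In terms of Fourier coefficients, with all indices positive,
$$\widehat{\Gamma(\varphi,\varphi)}_n=\sum_lp_{nl}\,\hat\varphi_{n+l}\overline{\hat\varphi_l}-\frac12\sum_{k+l=n}q_{kl}\,\hat\varphi_k\hat\varphi_l,\tag{8}$$
$$p_{nl}=(n+l)^\gamma+l^\gamma-n^\gamma,\qquad q_{kl}=(k+l)^\gamma-k^\gamma-l^\gamma.$$
In this section and the next, equations between functions hold modulo additive constants. At large amplitude the quadratic term dominates. An odd profile $f$ is therefore sought with
$$f'+\Gamma(f,f)=0,\tag{9}$$
and the linearisation about it is $L=\partial_x+2\Gamma(f,\cdot)$.

### 3.1 Scaling

Let $\gamma=1+\delta$ and $\varrho=(\delta/\eta)^{1/2}$, where $\eta>0$ is chosen below. Set $\hat f_n=i\varrho^nu_n/(\delta n)$. Then (9) becomes
$$u_n=\sum_lP_{nl}u_{n+l}u_l+\sum_{k+l=n}Q_{kl}u_ku_l,\qquad P_{nl}=\frac{\delta^{l-1}p_{nl}}{\eta^l(n+l)l},\quad Q_{kl}=\frac{q_{kl}}{2\delta kl}.\tag{10}$$
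As $\delta\to0$, $P_{n1}\to2/(\eta(n+1))$ and $P_{nl}\to0$ for $l\ge2$. Also $Q_{kl}\to h_{kl}/2$, where
$$h_{kl}=\frac1l\ln\frac nk+\frac1k\ln\frac nl,\qquad n=k+l.$$
The function $k\mapsto k^{-1}\ln(n/(n-k))$ is convex, so $h_{k,n-k}\le h_{1,n-1}$. Moreover $p_{nl}\le3l(n+l)^\delta$ and $2Q_{kl}\le n^\delta h_{kl}$. Hence, uniformly for small $\delta\ge0$,
$$0\le P_{nl}\le C2^{-l}n^{-1/2},\qquad0\le Q_{kl}\le Cn^{-1/2}.\tag{11}$$

Let $\mathcal S_r$ be the space of sequences with norm $\sup n^r|u_n|$. By (11) the bilinear terms in (10) map $\mathcal S_r\times\mathcal S_r$ to $\mathcal S_{r+1/2}$ for $r\ge2$. Owing to this gain, as maps into $\mathcal S_r$ they are norm continuous in $\delta\ge0$.

### 3.2 Limit problem

At $\delta=0$, (10) is satisfied if $u_1=u_2=\eta$ and
$$u_n=F_n(u):=\frac{2u_{n+1}}{n+1}+\frac12\sum_{k+l=n}h_{kl}u_ku_l,\qquad n\ge2.\tag{12}$$
On non-negative sequences $F$ is monotone, and it is convex along non-negative directions. The method of upper and lower solutions [10] therefore applies.

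Define $U$ and $W$ by the table, with $U_n=0.593$ and $W_n=0$ for $n>10$. Each value of $F_n$ is a sum of at most six explicit terms and is given to within $10^{-5}$.

| $n$ | $U_n$ | $F_n(U)$ | $W_n$ | $F_n(W)$ |
|---|---|---|---|---|
| 1 | 0.529 | | 0.529 | |
| 2 | 0.594 | 0.59397 | 0.529 | 0.52930 |
| 3 | 0.600 | 0.59951 | 0.503 | 0.50318 |
| 4 | 0.599 | 0.59866 | 0.472 | 0.47209 |
| 5 | 0.596 | 0.59575 | 0.439 | 0.43908 |
| 6 | 0.593 | 0.59293 | 0.401 | 0.40122 |
| 7 | 0.593 | 0.58978 | 0.343 | 0.34333 |
| 8 | 0.593 | 0.58725 | 0.200 | 0.27417 |
| 9 | 0.593 | 0.58525 | 0 | $\ge0$ |
| 10 | 0.593 | 0.58364 | 0 | $\ge0$ |

For $n\ge11$, convexity gives
$$\frac12\sum_{k+l=n}h_{kl}\le\int_{1/(2n)}^{1-1/(2n)}\frac{-\ln(1-x)}x\,dx\le\frac{\pi^2}6-\frac{2+\ln2n}{2n},$$
and
$$\sum_{k\le5}(U_k-0.593)h_{k,n-k}\le-0.047\,h_{1,n-1}\le-0.047\,\frac{1+\ln n}n .$$
Therefore
$$n\Big(1-\frac{F_n(U)}{0.593}\Big)\ge0.024n+0.84+0.34\ln n-\frac{2n}{n+1}.$$
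The right side is positive at $n=11$ and increases from there. Thus $F_n(U)<U_n$ and $F_n(W)\ge W_n$ for all $n\ge2$.

For $0\le u_1\le0.529$, iteration of (12) from zero increases to a minimal solution, and this solution lies below $U$. Its entry $u_n$ is a power series in $u_1$ with non-negative coefficients, beginning at the power $n$. So $u_2/u_1$ is continuous on $[0,0.529]$ and vanishes at $0$.

At $u_1=0.529$ the minimal solution lies above $W$. Otherwise $r=\max_{2\le n\le8}(W_n-u_n)/(U_n-u_n)$ would lie in $(0,1]$. Then, for $n\geq2$,
$$W\le F(W)\le F(u+r(U-u))\le(1-r)F(u)+rF(U)<u+r(U-u),$$
which contradicts the definition of $r$. Hence $u_2\ge F_2(W)>u_1$ at this end point.

Consequently there is $\eta\in(0,0.529)$ whose minimal solution $u^0$ has $u^0_1=u_2^0=\eta$. The power series also gives $0<u^0_n\le(\eta/0.529)^nU_n$.

Let $T$ be the derivative of $F$ at $u^0$ with respect to $(u_2,u_3,\dots)$. It is a positive operator from $\mathcal S_r$ to $\mathcal S_{r+1/2}$ for all $r\ge0$. The sequence $V=(U_n-u_n^0)_{n\ge2}$ lies between two positive constants. Convexity gives $TV\le F(U)-F(u^0)<V$, and $(TV)_n\to0$. So $TV\le\vartheta V$ for some $\vartheta<1$. Thus $I-T$ has a positive inverse on $\mathcal S_0$ and, by the gain in decay, on every $\mathcal S_r$.

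### 3.3 Continuation to $\gamma>1$

Write $\hat v_n=i\varrho^nZ_n/(\delta n)$ for odd $v$, and $\hat v_n=\varrho^nZ_n/(\delta n)$ for even $v$. Then $\widehat{Lv}_n$ equals $-\varrho^n(L_+Z)_n/\delta$ and $i\varrho^n(L_-Z)_n/\delta$ respectively, where
$$(L_\pm Z)_n=Z_n-\sum_lP_{nl}(u_lZ_{n+l}\pm u_{n+l}Z_l)-2\sum_{k+l=n}Q_{kl}u_kZ_l .$$

At $\delta=0$ and $u=u^0$,
$$(L_+Z)_1=-Z_2,\qquad(L_+Z)_n=((I-T)Z)_n-d_nZ_1\quad(n\ge2),$$
where $d_n>0$ decays exponentially. Since $((I-T)^{-1}d)_2>0$, the operator $L_+$ is invertible on $\mathcal S_2$. It is the linearisation of (10), so the implicit function theorem gives solutions $u^\delta\to u^0$ for small $\delta>0$. By (11) they are bounded, and hence convergent, in every $\mathcal S_r$.

For even $v$ with $Z_1=0$, prescribing $Lv+\mu f$ amounts to solving
$$(L_-Z)_n+\mu u_n/n=G_n .$$
At $\delta=0$, $L_-Z=(-Z_2,(I-T)Z)$. The system then has a unique solution, and
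$$\mu=\frac{\mathcal W(G)}{\mathcal W((u^0_n/n))},\qquad\mathcal W(G)=G_1+\big((I-T)^{-1}(G_n)_{n\ge2}\big)_2 .$$
The functional $\mathcal W$ is positive. The right sides $\Lambda^jf$, $j=1,2$, correspond to $G_n=n^{j\gamma-1}u_n$, so they give $\mu>0$. Both invertibility statements and these two signs persist for small $\delta>0$.

Let $\mathcal A$ consist of the real functions for which $\varrho^{-n}\hat v_n$ decays faster than every power of $n$. They are analytic. By (11), $\mathcal A$ is closed under $\partial_x$, $\Lambda$ and $\Gamma$, and the linear problems above with data in $\mathcal A$ have solutions in $\mathcal A$.

Thus there is $\gamma_0\in(1,3/2)$ such that, for $1<\gamma<\gamma_0$, (9) has a non-zero odd solution $f\in\mathcal A$ with the following properties.

**(A)** Every even element of $\mathcal A$ equals $Lv$ for an odd $v\in\mathcal A$.

**(B)** Every odd element of $\mathcal A$ equals $Lv+\mu f$ for an even $v\in\mathcal A$ and a real $\mu$.

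**(C)** For $\Lambda f$ and $\Lambda^2f$, the corresponding numbers $\mu_1$ and $\mu_2$ are positive.

## 4 Large amplitude expansion

Fix such a $\gamma$ and a period with $\kappa<\mu_1/\mu_2$. Put
$$\sigma=\kappa\mu_1-\kappa^2\mu_2>0,\qquad s=e^{\sigma t}.$$
Look for a solution $V(x-\zeta(t),t)$ of (7) with
$$V\sim\sum_{j\ge0}s^{1-j}v_j,\qquad\dot\zeta\sim\sum_{j\ge0}s^{1-j}c_j,\qquad v_0=f,\quad c_0=1.$$
For even $j$, $v_j$ is to be odd. For odd $j$, $v_j$ is to be even and $c_j=0$. Order $s^2$ gives (9), and order $s^{2-j}$ gives
$$Lv_j+c_jf'=\big((2-j)\sigma-M\big)v_{j-1}-\sum_{0<i<j}\big(c_iv_{j-i}'+\Gamma(v_i,v_{j-i})\big).\tag{13}$$
For $j=1$ this reads $Lv_1=(\sigma-M)f$, which is solvable by the choice of $\sigma$.

The later equations are solved in pairs. For even $j$, solve equation $j$ by (A) with $c_j=0$. By (B), the right side of equation $j+1$ then has the form $Lv_{j+1}+\mu f$.

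Since $Lf=-f'$, replacing $(v_j,0)$ by $(v_j+cf,c)$ preserves equation $j$. It changes the right side of equation $j+1$ by
$$c\big[((1-j)\sigma-M)f-Lv_1\big]=-cj\sigma f.$$
So $c=\mu/(j\sigma)$ removes the obstruction, and the expansion exists to all orders.

By Borel's lemma, choose $V/s$ and $\dot\zeta/s$ smooth in $1/s$ with these Taylor series. Choose $\bar\varphi(t)$ to absorb the spatial constants. Then $\varphi=\bar\varphi+(V+w)(x-\zeta,t)$ solves (7) exactly if
$$\mathcal Lw:=\partial_tw-sLw-A(s)w=\Gamma(w,w)+r.\tag{14}$$
Here $r=O(s^{-\infty})$ in every Sobolev norm, and $A\sim\sum_{j\ge0}s^{-j}A_j$ with
$$A_0=M+2\Gamma(v_1,\cdot),\qquad A_j=c_{j+1}\partial_x+2\Gamma(v_{j+1},\cdot)\quad(j\ge1).$$

## 5 Self-accelerating solutions

On $t\ge t_0$ define the weighted spaces
$$\mathcal X_K=e^{-Kt}(C_bL^2\cap L^2H^\gamma),\qquad\mathcal Y_K=e^{-Kt}L^2H^{-\gamma}.$$
A bounded right inverse $\mathcal Y_K\to\mathcal X_{K-m}$ of $\mathcal L$ will be found for arbitrarily large $K$, with $m$ independent of $K$.

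Increasing $t_0$ does not increase the norm of such an inverse, because the forcing can be extended by zero. Complex functions may be used, since $\mathcal L$ is real and real parts can be taken at the end.

### 5.1 Spectrum of $L$

The first step is a conjugation of the type used in KAM theory [11]. For smooth real $u$, the operator $B_u=2\Gamma(u,\cdot)=(\Lambda u)-[\Lambda,u]$ is pseudo-differential of order $\gamma-1<1$. Also $B_u+B_u^*=2(\Lambda u)$ is bounded. Hence $B_u$ generates a group on every $H^p$.

Take $Z=B_u$ with $u'=-f$, so that $[\partial_x,Z]=-B_f$. Differentiating $e^{-\theta Z}(\partial_x+\theta B_f)e^{\theta Z}$ in $\theta$ gives
$$e^{-Z}Le^Z=\partial_x+R,\qquad R=\int_0^1\theta\,e^{-\theta Z}[B_f,Z]e^{\theta Z}\,d\theta .$$
The commutator has order $2\gamma-3<0$. So $R$ belongs to the Banach algebra $\mathcal K$, the closure of the finite Fourier matrices in the norm $\sup_{|p|\le6}\|\cdot\|_{H^p\to H^p}$.

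The second step is Friedrichs' method of similar operators [12]. For $X\in\mathcal K$, let $\mathcal DX$ retain only the block $|n|,|n'|\le N$ and the diagonal entries. Let $\mathcal JX$ have the entries $X_{nn'}/(i(n'-n))$ at the other positions and zero at the retained ones. Then $[\partial_x,\mathcal JX]=\mathcal DX-X$. Both maps are bounded on $\mathcal K$ uniformly in $N$, since $\|\mathcal D\|\le1$ and
$$\mathcal JX=\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)\,e^{\theta\partial_x}(X-\mathcal DX)e^{-\theta\partial_x}\,d\theta .$$
The identity $(\partial_x+R)(I+\mathcal JX)=(I+\mathcal JX)(\partial_x+\mathcal DX)$ is equivalent to
$$X=R+R\,\mathcal JX-\mathcal JX\,\mathcal DX.\tag{15}$$

Any fixed row or column of $\mathcal JX$ is $O(\|X\|/N)$. Approximate $R$ by finite matrices. It follows that $\mathcal JR$ and the maps $X\mapsto R\,\mathcal JX$ and $X\mapsto\mathcal JX\,\mathcal DR$ tend to zero in norm as $N\to\infty$. For large $N$, (15) is therefore a contraction of a small ball around $R$, and $\|\mathcal JX\|<1$.

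Thus $S=e^Z(I+\mathcal JX)$ is invertible on $H^p$ for $|p|\le6$. The operator $S^{-1}LS$ consists of a finite block and diagonal entries $\lambda_n=in+o(1)$.

The operator $L$ is real and, because $f$ is odd, it anticommutes with the reflection $x\to-x$. Its spectrum is therefore invariant under $\lambda\to-\bar\lambda$. For large $|n|$, $\lambda_n$ is the only eigenvalue in the disc $|\lambda-in|<1/2$, so it is purely imaginary.

Fix $N_0\ge N$ so that the $\lambda_n$ with $|n|>N_0$ are imaginary and simple eigenvalues of $L$. Let $\Pi$ be the finite rank spectral projection onto the remaining eigenvalues. Since $L$ is elliptic, the range of $\Pi$ consists of smooth functions.

### 5.2 Short waves

On $\ker\Pi$ consider the operator
$$\partial_t-sL-\hat A(s),\qquad\hat A=\hat A_0+O(1/s)\ \text{ from }H^\gamma\text{ to }H^{-\gamma},\qquad\hat A_0=(I-\Pi)A_0.\tag{16}$$
Work in the coordinates given by $S$. The commutator $[\Lambda^2,Z]$ has order less than $2\gamma$, and $\mathcal JX$ is compact. So $\hat A_0+\kappa^2\Lambda^2$ is compact from $H^\gamma$ to $H^{-\gamma}$.

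Take any $K$ outside the countable set $\{-\mathrm{Re}(\hat A_0)_{nn}\}$. There is $N_1$ such that
$$\mathrm{Re}\langle(\hat A_0+K)h,h\rangle\le-c\|h\|_{H^\gamma}^2\tag{17}$$
whenever $h$ contains only modes $|n|>N_1$.

Let $\Delta$ be the block diagonal part of $\hat A_0$. The blocks are the single modes $N_0<|n|\le N_1$ and the whole tail $|n|>N_1$. The difference $\hat A_0-\Delta$ is supported on finitely many rows and columns. These lie in $H^\gamma$ because $3\gamma<6$. Hence
$$\Theta_{nn'}=\frac{(\hat A_0-\Delta)_{nn'}}{\lambda_{n'}-\lambda_n}\quad(n\ne n'),\qquad\Theta_{nn}=0,$$
defines a bounded operator $H^{-\gamma}\to H^\gamma$. It satisfies $[L,\Theta]=\Delta-\hat A_0$, so
$$(\partial_t-sL-\hat A)(I+\Theta/s)=(I+\Theta/s)(\partial_t-sL-\Delta)+O(1/s).$$

In these coordinates $L$ is skew-adjoint. On the tail, invert $\partial_t-sL-\Delta$ forward from zero data, using the parabolic energy estimate given by (17). On a single mode, integrate forward if $K+\mathrm{Re}\,\Delta_{nn}<0$, and backward from infinity otherwise.

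This gives a bounded right inverse $\mathcal Y_K\to\mathcal X_K$. For large $t_0$ a Neumann series absorbs the term $O(1/s)$, so (16) also has such an inverse.

### 5.3 Long waves

Return to the original coordinates. Seek formal series $E=\sum_{j\ge0}s^{-j}E_j$ and $\Omega=\sum_{j\ge0}s^{1-j}\Omega_j$ with
$$(sL+A)E-\partial_tE=E\Omega .$$
Here $E_j$ maps $\mathrm{ran}\,\Pi$ to smooth functions, $E_0$ is the inclusion, $\Pi E_j=0$ for $j\ge1$, and $\Omega_0=L|_{\mathrm{ran}\,\Pi}$.

At each order, $LE_j-E_j\Omega_0-E_0\Omega_j$ is prescribed by the earlier terms. Its $\Pi$-part determines $\Omega_j$. Its other part determines a smooth $E_j$, since the spectra of $L$ on $\mathrm{ran}\,\Pi$ and $\ker\Pi$ are disjoint.

Realise $E$ by Borel's lemma, keeping $\Pi E=I$. Realise $\Omega$ by the Borel–Ritt theorem, as a matrix holomorphic in a sector about the positive $s$-axis. Then
$$\mathcal L(Eu)=E(\dot u-\Omega u)+O(s^{-\infty})u .$$

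The Hukuhara–Turrittin theorem [13, §19] applies to $\sigma s\,du/ds=\Omega u$. It gives, for large positive $s$, a fundamental matrix $\Psi(s)e^{Q(s)}$. The matrix $Q$ is diagonal and polynomial in a root of $s$, and $\Psi^{\pm1}$ grow at most like a power of $s$. Fix $m>0$ with $\Psi^{\pm1}=O(e^{mt/2})$. This number does not depend on $K$.

The substitution $u=\Psi\xi$ turns $\partial_t-\Omega$ into scalar operators $\partial_t-\dot Q_{jj}$. Each $\mathrm{Re}\,\dot Q_{jj}$ vanishes identically or tends to $\pm\infty$. Integrate forward when the limit is $-\infty$, and backward otherwise. For $K>m$ this yields a bounded right inverse $\mathcal Y_K\to\mathcal X_{K-m}$ of $\partial_t-\Omega$.

Now let $g\in\mathcal Y_K$. First solve
$$\big(\partial_t-sL-(I-E\Pi)A\big)h=(I-E\Pi)g$$
in $\ker\Pi$ by section 5.2. Then solve $\dot u-\Omega u=\Pi(g+Ah)$. Together these give $\mathcal L(Eu+h)=g+O(s^{-\infty})u$. For large $t_0$ a Neumann series removes the last term, and the required right inverse of $\mathcal L$ is obtained.

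### 5.4 Non-linear problem

The integral representation of $\Lambda$ shows that $\Gamma(w,w)\ge0$ pointwise, and $\int\Gamma(w,w)=\langle\Lambda w,w\rangle$. Since $L^1\subset H^{-\gamma}$, the Cauchy–Schwarz inequality gives
$$\|\Gamma(w_1,w_2)\|_{H^{-\gamma}}\le C\|w_1\|_{H^{\gamma/2}}\|w_2\|_{H^{\gamma/2}}.\tag{18}$$
Also $L^\infty L^2\cap L^2H^\gamma\subset L^4H^{\gamma/2}$. For $K\ge2m$, $\Gamma$ is therefore bounded from $\mathcal X_{K-m}\times\mathcal X_{K-m}$ to $\mathcal Y_K$. As $t_0\to\infty$, $\|r\|_{\mathcal Y_K}\to0$. So (14) has a solution $w\in\mathcal X_{K-m}$ by contraction.

For smoothness, restart (7) at a time when $\varphi\in H^\gamma$. Since $\Gamma$ maps $H^\gamma\times H^\gamma$ to $L^2$, there is a local strong solution, which is smooth at later times. By (18) it coincides with $\varphi$. It continues indefinitely, because
$$\frac d{dt}\|\varphi\|^2_{H^\gamma}\le C\big(1+\|\varphi\|^2_{H^\gamma}\big)\|\varphi\|^2_{H^\gamma}$$
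and $\varphi\in L^2_{\rm loc}H^\gamma$. This proves the following.

**Theorem 2.** *There is $\gamma_0>1$ such that each $\gamma\in(1,\gamma_0)$ has a non-zero odd analytic $2\pi$-periodic profile $f$ and numbers $\mu_1,\mu_2>0$ with the following property. For every $\ell>2\pi(\mu_2/\mu_1)^{1/\gamma}$, equation (1) has a smooth $\ell$-periodic solution, global forward in time, of the form*
$$\varphi=\kappa^{-1}\Big[\bar\varphi(t)+e^{\sigma t}f\Big(\frac{2\pi x}\ell-\zeta(t)\Big)+O(1)\Big],\qquad\dot\zeta=e^{\sigma t}+O(e^{-\sigma t}).$$
*Here $\kappa=(2\pi/\ell)^\gamma$ and $\sigma=\kappa\mu_1-\kappa^2\mu_2>0$, and the remainder is bounded in $L^2$ as $t\to\infty$. In particular, (1) has no bounded absorbing set and no global attractor, even modulo constants.*

## 6 Blow-up for $\gamma\le1$

For $\gamma\le1$ one has $q_{kl}\le0$, so (7) preserves non-negativity of the Fourier coefficients. This allows an argument of Montgomery-Smith's type [14].

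Take $\varphi(x,0)=2R(\cos x+\cos2x+\cos3x)$. Choose $b\ge0$ so that the symbol of $M$ is at least $-b$ at $n=1,2,3$. Put $\psi_n=e^{bt}\hat\varphi_n$ and $c=e^{-b}$. Since $p_{n1}\ge1$, (8) gives, for $t\le1$ and while the solution is smooth,
$$\psi_3\ge R,\qquad\dot\psi_1\ge c\psi_1\psi_2,\qquad\dot\psi_2\ge cR\psi_1 .$$
The pair $\psi_1=R(1-cRt/2)^{-2}$, $\psi_2=R(1-cRt/2)^{-1}$ is a lower solution of this cooperative system. For $R\ge2/c$ it is unbounded before $t=1$. This proves the following.

**Theorem 3.** *For $0<\gamma\le1$ and every period, (1) has smooth periodic solutions that blow up in finite time.*

## 7 Discussion and conclusions

The FKS equation was obtained in [1, 2] through two formal reductions. Theorem 1 shows that it describes every oscillatory system (2) at a threshold of type (i)–(iii), with explicit coefficients and an error $O(\epsilon^2)$ over times $O(\epsilon^{-2})$.

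Theorem 2 confirms the predicted form of the self-accelerating waves: an odd profile, exponential growth and a speed asymptotically proportional to the amplitude. It also gives the dependence of the growth rate on the domain length. The contrast with [6, 7] is notable, since the attractors found there belong to equations with a local non-linearity.

The two theorems combine when $1<\gamma<\gamma_0$, $a>0$ and $g\ne0$, and in particular for the FCGL equation. One fixed initial phase profile is then amplified by any prescribed factor, provided $\epsilon$ is small enough. The phase modulation therefore obeys no bound of order $\epsilon$ uniformly in time.

Several questions remain open. The value of $\gamma_0$ is not estimated, stability of the accelerating solutions is not proved, and species with different exponents are not treated. Sections 4 and 5 apply to any $\gamma\in(1,3/2)$ for which a smooth odd profile with properties (A)–(C) exists. Enlarging the range of theorem 2 within that interval is thus a question about the stationary equation (9) alone.

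## References

[1] Nec Y, Nepomnyashchy A A and Golovin A A 2007 Weakly non-linear dynamics in reaction–diffusion systems with Lévy flights, arXiv:0712.4058

[2] Nec Y, Nepomnyashchy A A and Golovin A A 2008 *EPL* **82** 58003

[3] Tarasov V E and Zaslavsky G M 2006 *Chaos* **16** 023110

[4] van Baalen G 2004 *Commun. Math. Phys.* **247** 613

[5] Kuehn C and Throm S 2024 The amplitude equation for the space-fractional Swift–Hohenberg equation, arXiv:2403.03158

[6] Collet P, Eckmann J-P, Epstein H and Stubbe J 1993 *Commun. Math. Phys.* **152** 203

[7] Granero-Belinchón R and Hunter J K 2015 *Nonlinearity* **28** 1103

[8] Cubillos P, Granero-Belinchón R and Sampedro J C 2026 A bifurcation theory approach to the nonlocal Kuramoto–Sivashinsky equation, arXiv:2602.08107

[9] Kuramoto Y 1984 *Chemical Oscillations, Waves, and Turbulence* (Berlin: Springer)

[10] Amann H 1976 *SIAM Rev.* **18** 620

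[11] Baldi P, Berti M and Montalto R 2014 *Math. Ann.* **359** 471

[12] Friedrichs K O 1965 *Perturbation of Spectra in Hilbert Space* (Providence: AMS)

[13] Wasow W 1965 *Asymptotic Expansions for Ordinary Differential Equations* (New York: Interscience)

[14] Montgomery-Smith S 2001 *Proc. Amer. Math. Soc.* **129** 3025
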